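# Equations and exact clustering orders for admissible Jack superpolynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers, Lapointe and Mathieu proved that the $(k,r,N)$-admissible Jack superpolynomials span an ideal, and conjectured their order of vanishing when $k+1$ variables coincide. We give explicit equations for this ideal for all $k,r$, and prove the conjectured lower bound on the order. We disprove their conjecture that the bound is always attained in the range $N\ge k+m+1$, $r>m>0$. We then prove that it is attained, for every $N\ge k+2$ and every fermionic degree $m$, when the parts are far enough apart.

## 1. Results

Fix $k\ge1$ and $r\ge2$ such that $n=k+1$ and $\ell=r-1$ are coprime, and let $N\ge n$. Write $\beta=1/\alpha$ for the inverse Jack parameter and put $\beta_0=-\ell/n$. We use the notation $[m]=\{1,\dots,m\}$, $d_+=\max(d,0)$, $(u)_d=u(u+1)\cdots(u+d-1)$, and $\Delta_A=\prod_{i<j\in A}(x_i-x_j)$.

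A superpartition is a sequence $\Lambda=(\Lambda_1>\dots>\Lambda_m;\ \Lambda_{m+1}\ge\dots\ge\Lambda_N)$ of nonnegative integers. Its first $m$ parts are called fermionic. Let $\Lambda^*$ be its decreasing rearrangement, and $\Lambda^\circledast$ the decreasing rearrangement after adding $1$ to each fermionic part. It is *admissible* if $\Lambda^\circledast_i-\Lambda^*_{i+k}\ge r$ for all $i\le N-k$.

Let $\mathcal I_N^{(k,r)}$ be the span of the admissible Jack superpolynomials $P_\Lambda(x,\theta)$ at $\beta_0$. Let $S_\Lambda$ be the coefficient of $\theta_1\cdots\theta_m$ in $P_\Lambda$, and put $\mathcal P_\Lambda=S_\Lambda/\Delta_{[m]}$.

For an $n$-element set $T\subset[N]$, put $a=|T\cap[m]|$. Let $\operatorname{ord}_Tf$ be the largest $d$ with $f\in(x_i-x_j:i,j\in T)^d$. A *cluster specialization* sets $k$ of the variables indexed by $T$ equal to $x$ and the remaining one equal to $x'$.

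### Previous work

Extending Feigin–Jimbo–Miwa–Mukhin [FJMM], Desrosiers, Lapointe and Mathieu [DLM] proved that $\mathcal I^{(k,r)}_N$ is an ideal stable under half of the super-Virasoro algebra. They also showed that it lies in the space $\mathcal F_N^{(k)}$ of symmetric superpolynomials vanishing on $x_1=\dots=x_n$. They conjectured the following (Conjectures 14 and 16):

1. $\mathcal I_N^{(k,2)}=\mathcal F_N^{(k)}$.
2. $(x-x')^{r-a}$ divides each cluster specialization of $\mathcal P_\Lambda$.
3. The multiplicity of $x-x'$ is exactly $r-a$ if $N\ge k+m+1$ and $r>m>0$.

Berkesch Zamaere, Griffeth and Sam [BGS] proved (2) for $m=0$, using work of Etingof and Stoica [ES], and left the superspace case open. Desrosiers and Gatica [DG] proved clustering results for $k=1$ and for certain translation-invariant polynomials. Li [L] found a monomial basis of the arc superalgebra of $\mathbb C[l,g]/(l^{k+1},l^kg)$, whose graded dual is $\bigoplus_N\mathcal F_N^{(k)}$. This is essentially the dimension count needed for (1). I know of no general exactness theorem, even for $m=0$.

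### New results

Let $F$ be the coefficient of $\tau^r$ in $\prod_{i=1}^n(1-\tau x_i)^{\ell/n}$.

**Theorem A.** A symmetric superpolynomial lies in $\mathcal I_N^{(k,r)}$ if and only if all its $\theta$-coefficients lie in the ideal $(\partial_1F,\dots,\partial_nF)$ of $\mathbb C[x_1,\dots,x_N]$.

For $r=2$ this is statement (1). The cases $r\ge3$ are the new ones.

**Theorem B.** If $\Lambda$ is admissible, then $\operatorname{ord}_T\mathcal P_\Lambda\ge r-a$, so (2) holds. The multiplicity of $x-x'$ in a cluster specialization equals $(r-a)_+$ if and only if $\operatorname{ord}_T\mathcal P_\Lambda=(r-a)_+$.

**Theorem C.** Statement (3) is false. For $q\ge1$, take $r=3$, $k=6q$, $m=1$, $k+2\le N\le8q+1$, and
$$\Lambda=(3;\,3^{2q},2^{4q-2},1,0^{N-k}).$$
Then $\Lambda$ is admissible, and for some $\kappa\neq0$,
$$\mathcal P_\Lambda(x',\underbrace{x,\dots,x}_k,y_1,\dots,y_{N-n})=\kappa\,x^{14q-3(N-k)}(x'-x)^3\prod_j(x-y_j)^3 .$$
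The multiplicity is $3$, whereas $r-a=2$.

The first example is $(3;3,3,2,2,1,0,0)$, of degree $14$. The conjecture had been tested up to degree $10$.

**Theorem D.** For $N\ge k+2$ there is an effective constant $C=C(k,r,N)$ with the following property. If $\Lambda^*_i-\Lambda^*_{i+1}\ge C$ for all $i<N$, then $\operatorname{ord}_T\mathcal P_\Lambda=(r-a)_+$ for every $T$. This holds for all $0\le m\le N$. It fails in general for $N=k+1$.

## 2. Proof of Theorem A

### 2.1. Standard facts

Define the Dunkl and Cherednik operators
$$Y_i=\partial_i+\beta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},\qquad z_i=x_iY_i+\beta\sum_{j>i}s_{ij}.$$
The $z_i$ commute. With $s_i=s_{i,i+1}$, we have $z_is_i-s_iz_{i+1}=\beta$, and $s_i$ commutes with the other $z_j$.

For a composition $\eta$, let $h_1>\dots>h_N$ be the numbers $\eta_i-i/N$ in decreasing order. The index $i$ has *rank* $p$ if $\eta_i-i/N=h_p$. The monic nonsymmetric Jack polynomial $E_\eta$ has $z_i$-eigenvalue $\bar\eta_i=\eta_i+\beta(N-\operatorname{rank}i)$. With $\delta=\bar\eta_i-\bar\eta_{i+1}$, the Knop–Sahi relations [KS] are
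$$(s_i-\beta/\delta)E_\eta=\begin{cases}E_{s_i\eta}&\eta_i<\eta_{i+1},\\ 0&\eta_i=\eta_{i+1},\\ (1-\beta^2/\delta^2)E_{s_i\eta}&\eta_i>\eta_{i+1},\end{cases}\tag{2.1}$$
$$E_{(\eta_2,\dots,\eta_N,\eta_1+1)}=x_NE_\eta(x_N,x_1,\dots,x_{N-1}).\tag{2.2}$$

Let $\epsilon$ be the projector that antisymmetrizes $[m]$ and symmetrizes its complement. Let $\tilde\Lambda$ be $\Lambda$ with both blocks arranged increasingly. By [DLM, §2],
$$S_\Lambda\text{ is a nonzero constant multiple of }\epsilon E_{\tilde\Lambda}.\tag{2.3}$$

Following Kasatani [K], call $\eta$ *admissible* if
$$h_p-h_{p+k}>\ell\qquad(1\le p\le N-k).\tag{2.4}$$
Equivalently, the entries of ranks $p$ and $p+k$ differ by at least $\ell$, and in case of equality the larger stands to the left.

We use two published results at $\beta=\beta_0$. A *submodule* means a subspace of $\mathbb C[x]$ stable under $S_N$ and all $x_i,Y_i$.

* **[ES, Theorem 5.10; see also BGS, §2].** In $n$ variables there is a unique nonzero proper submodule. Let $\mathfrak j$ be the ideal it generates in $N$ variables. Then $J=\bigcap_{w\in S_N}w\mathfrak j$ is a nonzero submodule contained in every nonzero submodule.
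* **[BGS, Theorem 3.3, $s=1$].** If $\eta$ is admissible, then $E_\eta$ is regular at $\beta_0$ and lies in $J$.

For $A\subset[n]$ define $Q_d^A$ by
$$\sum_dQ^A_d\tau^d=\prod_{i=1}^n(1-\tau x_i)^{-\beta-1_A(i)}.$$
Differentiation and partial fractions give (the latter for $A\ne\emptyset$)
$$\sum_i\partial_iQ_d^A=(n\beta+|A|+d-1)Q^A_{d-1},\qquad \sum_{i\in A}\frac{Q_d^{\{i\}}}{\prod_{j\in A\setminus i}(x_i-x_j)}=Q^A_{d+1-|A|}.\tag{2.5}$$
In particular $Q^A_{r-|A|}$ is translation invariant at $\beta_0$. There, put $f_i=Q_\ell^{\{i\}}=\partial_iF/\beta_0$, so that $\sum_if_i=0$.

In $n$ variables, (2.5) and $\partial_iQ_d^{\{j\}}=\beta Q_{d-1}^{\{i,j\}}$ give $Y_if_j=0$ for $i\ne j$. Since $\sum Y_i=\sum\partial_i$, also $Y_jf_j=0$. These are Dunkl's singular polynomials. The ideal they generate is a nonzero proper submodule, so $\mathfrak j=(f_1,\dots,f_n)$.

### 2.2. A basis of $J$

The following argument is adapted from [FJMM].

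**Lemma 1.** If $\eta$ violates at most one inequality (2.4), then $E_\eta$ is regular at $\beta_0$.

*Proof.* It suffices to show that $\bar\nu=\bar\eta$ at $\beta_0$ forces $\nu=\eta$. Indeed, $E_\eta$ is then obtained from $x^\eta$ by applying operators $(z_i-\bar\nu_i)/(\bar\eta_i-\bar\nu_i)$ regular at $\beta_0$, one for each other composition $\nu$ of the same degree.

Every interval $[p,p+n]$ contains two intervals of length $k$, so $h_p-h_{p+n}>\ell$. Splitting off an interval of length $k$ at either end, we obtain
$$h_p-h_{p+jn+k}>(j+1)\ell,$$
unless $j=0$ and this is the violated inequality.

Suppose $\bar\nu=\bar\eta$ at $\beta_0$. Let $w(p)$ be the $\eta$-rank of the index of $\nu$-rank $p$. Then $w(p)\equiv p\pmod n$, and the decreasing sequence attached to $\nu$ is $h_{w(p)}+\frac\ell n(w(p)-p)$. At a descent of $w$ we therefore have $w(p)-w(p+1)=jn+k$ and $h_{w(p+1)}-h_{w(p)}<(j+1)\ell$.

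Hence $w$ has at most one descent, and there $w(p)-w(p+1)=k$. But a unique descent at $p$ forces $w(p)>p$ and $w(p+1)<p+1$. By the congruences, $w(p)-w(p+1)\ge2n-1>k$. So $w$ is the identity and $\nu=\eta$. ∎

**Lemma 2.** Let $\eta$ be admissible and $\beta=\beta_0$.

(i) If $\eta_i<\eta_{i+1}$, then $s_i\eta$ is admissible and $\delta\notin\{0,\pm\beta_0\}$.

(ii) If $s_i\eta$ is not admissible, then $s_iE_\eta=-E_\eta$.

*Proof.* Swapping unequal adjacent entries can affect only the inequality between those two entries. In (i) the change is favourable. If $\delta\in\{0,\pm\beta_0\}$, then $\eta_{i+1}-\eta_i=j\ell$ for some $j\ge1$, and the two ranks differ by at least $jn-1\ge jk$. Then (2.4) gives $j\ell-1/N>j\ell$, which is absurd.

In (ii) we must have $\eta_i-\eta_{i+1}=\ell$ with ranks differing by $k$, so $\delta=-\beta_0$. By Lemma 1, $E_{s_i\eta}$ is regular. Now apply (2.1). ∎

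The next statement is the Jack analogue of the main theorem of [K].

**Proposition 3.** The admissible $E_\eta$ span $J$.

*Proof.* Their span lies in $J$, so it suffices to show that it is a submodule. It is $S_N$-stable by (2.1) and Lemma 2. The rotation (2.2) adds $1/N$ to every $h_p$, so it preserves admissibility in both directions. Hence the span is stable under $x_N$.

Finally, $Y_NE_\eta=\bar\eta_NE_\eta/x_N$. This vanishes if $\eta_N=0$, and otherwise lies in the span by (2.2). Conjugation by $S_N$ handles the other $x_i$ and $Y_i$. ∎

### 2.3. Symmetrization

The $\theta$-coefficients of a symmetric superpolynomial are permuted up to sign by $S_N$. So they all lie in $\mathfrak j$ if and only if they all lie in $J$. We must therefore show, for each $m$, that $\epsilon J$ is the span of the admissible $S_\Lambda$.

Put $\eta(\Lambda)=(\Lambda_1,\dots,\Lambda_m,\Lambda_N,\dots,\Lambda_{m+1})$. Of two unequal entries of $\eta(\Lambda)$, the larger stands to the left exactly when it is fermionic. Hence $\eta(\Lambda)$ is admissible if and only if $\Lambda$ is.

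Let $\eta$ be admissible with $\epsilon E_\eta\ne0$. By Lemma 2(i) we may sort its first block decreasingly, which changes $\epsilon E_\eta$ by a nonzero factor. That block is then strictly decreasing, since $\eta_i=\eta_{i+1}$ implies $s_iE_\eta=E_\eta$.

Next sort the second block increasingly. No step can destroy admissibility, since Lemma 2(ii) would then give $\epsilon E_\eta=0$. Each step again changes $\epsilon E_\eta$ by a nonzero factor. Thus $\epsilon J$ is spanned by the $\epsilon E_{\eta(\Lambda)}$ with $\Lambda$ admissible.

For generic $\beta$, (2.1) gives
$$\epsilon E_{\eta(\Lambda)}=\pm\prod_{p<p'}\frac{\Lambda^*_p-\Lambda^*_{p'}+\beta(p'-p-1)}{\Lambda^*_p-\Lambda^*_{p'}+\beta(p'-p)}\ \epsilon E_{\tilde\Lambda},$$
where $p,p'$ run over the ranks of the fermionic parts. If a numerator or denominator vanished at $\beta_0$, we would have $\Lambda_p^*-\Lambda_{p'}^*=j\ell$ and $p'-p\ge jn$ for some $j\ge1$. This is impossible, because admissibility implies $\Lambda^*_p-\Lambda^*_{p+n}\ge r$ [DLM, Lemma 7]. Now (2.3) proves Theorem A. ∎

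## 3. Proof of Theorem B

Renumber the variables so that $T=[n]$, and let $A\subset[n]$ index the $a$ antisymmetric variables in $T$. Put $\bar x=(x_1+\dots+x_n)/n$. Grade the polynomial ring by giving degree $1$ to the $x_i-\bar x$ with $i\le n$, and degree $0$ to $R_0=\mathbb C[\bar x,x_{n+1},\dots,x_N]$. Then $\operatorname{ord}_T$ is the lowest degree that occurs. We claim that for $a\le r$,
$$S_\Lambda=\rho\,\Delta_AQ^A_{r-a}+\text{terms of higher degree},\qquad\rho\in R_0,\tag{3.1}$$
where $\rho$ may be zero.

By Theorem A, $S_\Lambda=\sum_{i\le n}g_if_i$. Let $\chi$ be the character $\mathrm{sgn}\otimes1$ of $S_A\times S_{[n]\setminus A}$. By averaging over this group, we may assume $wg_i=\chi(w)g_{w(i)}$. Then $g_i$ is divisible by $\Delta_{A\setminus i}$.

* If $a\ge2$, the lowest possible degree of a $g_i$ is $\binom{a-1}2$, and it can occur only for $i\in A$. By equivariance these components are $\rho\Delta_A/\prod_{j\in A\setminus i}(x_i-x_j)$, with a common $\rho$. Now use (2.5).
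* If $A=\{j\}$, the degree-zero parts of the $g_i$ with $i\neq j$ coincide. Since $\sum f_i=0$, the lowest possible term is $\rho f_j$.
* If $a=0$, all the degree-zero parts coincide and contribute nothing. The degree-one parts are $\rho'(x_i-\bar x)$ with a common $\rho'\in R_0$, and $\sum(x_i-\bar x)f_i=rF/\beta_0$.

This proves (3.1), and hence $\operatorname{ord}_T\mathcal P_\Lambda\ge r-a$.

By translation invariance, a cluster specialization with $x_j=x'$ sends $Q^A_{r-a}$ to
$$\frac{(\beta_0+1_A(j))_{r-a}}{(r-a)!}(x'-x)^{r-a}.$$
This is nonzero because $\beta_0\notin\mathbb Z$. So the multiplicity and the order both equal $r-a$ exactly when $\rho\ne0$. For $a>r$, both equal $0$ exactly when $\mathcal P_\Lambda$ does not vanish identically on the diagonal. ∎

## 4. A formal Mellin transform

Let $K=\mathbb C((\beta-\beta_0))$, with valuation $v$, valuation ring $O$ and maximal ideal $\mathfrak p$. Put $t_i=x_i-1$, and let $\mathrm{ev}$ be the constant term on $K[[t_1,\dots,t_N]]$.

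In these coordinates, $z_i$ is $Y_i$ plus operators that do not lower degree. The pairing $(p,f)\mapsto\mathrm{ev}\,p(Y)f$ is nondegenerate in each degree, because its determinant is a polynomial in $\beta$ that is nonzero at $\beta=0$. Hence each functional of order at most $D$ is uniquely of the form $\mathrm{ev}\circ p(z)$ with $\deg p\le D$.

It follows that for each $\xi\in K^N$ there is a unique series $\mathbf E_\xi$ with $z_i\mathbf E_\xi=\xi_i\mathbf E_\xi$ and $\mathrm{ev}\,\mathbf E_\xi=1$. In particular $E_\eta=E_\eta(1^N)\mathbf E_{\bar\eta}$.

Assume from now on that the $\xi_i$ are distinct. The Hecke relations give
$$(s_i-\beta/\delta)\mathbf E_\xi=(1-\beta/\delta)\mathbf E_{s_i\xi},\qquad\delta=\xi_i-\xi_{i+1}.\tag{4.1}$$
Let $e$ be the symmetrizing projector of $S_N$. By (4.1), $e\mathbf E_\xi$ does not depend on the order of the $\xi_i$. Moreover,
$$e\mathbf E_\xi=\frac1{N!}\sum_{\zeta\in S_N\xi}\ \prod_{i<j}\Big(1+\frac\beta{\zeta_i-\zeta_j}\Big)\mathbf E_\zeta,\tag{4.2}$$
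since the right side is symmetric by (4.1) and its coefficients sum to $1$.

Write $y=x_N$, $f^\flat=f(1,\dots,1,y)$ and $b=N\beta$. Let $\Gamma_0$ be a formal symbol standing for $\Gamma(u)/\Gamma(u+b)$, so that $\Gamma_0(u+1)=\frac u{u+b}\Gamma_0(u)$. Define an injective map $\mathcal L:K[[1-y]]\to K[[u^{-1}]]\Gamma_0$ by
$$\mathcal L\big((1-y)^d\big)=\frac{(b)_d}{(u+b)_d}\Gamma_0 .$$
Checking on powers of $1-y$ gives
$$\mathcal L(y\phi)(u)=\mathcal L(\phi)(u+1),\qquad \mathcal L\big(y(1-y)\phi'-by\phi\big)=-u\,\mathcal L\big((1-y)\phi\big).\tag{4.3}$$

The symmetric part of the next lemma is a formal version of a known formula; see [C].

**Lemma 4.** Put $G=\mathcal L((e\mathbf E_\xi)^\flat)$. Then
$$\mathcal L\big((1-y)\mathbf E^\flat_\xi\big)=\frac{b\,G(u+1)}{u+\xi_N},\qquad G(u+1)=G(u)\prod_i\frac{u+\xi_i}{u+\xi_i+\beta}.\tag{4.4}$$
If $\xi\in O^N$, then $G/\Gamma_0\in1+u^{-1}O[[u^{-1}]]$. If $\xi=\bar\lambda$ for a partition $\lambda$, then
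$$G=\frac{\prod_{j=0}^{\lambda_1-1}(u+j+\beta d_j)}{(u+b)_{\lambda_1}}\,\Gamma_0,\qquad d_j=\#\{i:\lambda_i\le j\}.\tag{4.5}$$

*Proof.* For $\phi=\mathbf E_\xi^\flat$, the $z_N$-eigenvalue equation reads
$$\xi_N(1-y)\phi=y(1-y)\phi'-by\phi+by\,(e\mathbf E_\xi)^\flat .$$
Applying (4.3) gives the first formula. Insert it into (4.2) and group the terms by $\zeta_N$:
$$\frac{G(u)-G(u+1)}{G(u+1)}=\sum_i\frac{\beta}{u+\xi_i}\prod_{j\ne i}\Big(1+\frac\beta{\xi_j-\xi_i}\Big)=\prod_i\frac{u+\xi_i+\beta}{u+\xi_i}-1.$$
This is the second formula.

For $g=G/\Gamma_0$, which has constant term $1$, this formula has the shape $g(u+1)=g(u)(1+c_2u^{-2}+\cdots)$. It determines the coefficients of $g$ recursively, dividing only by integers. This proves integrality. It also proves (4.5), which is the telescoped form of $\prod_i\Gamma(u+\xi_i)/\Gamma(u+\xi_i+\beta)$. ∎

## 5. Proof of Theorem C

For $i\le N-k\le2q+1$ we have $\Lambda_i^\circledast\ge3$ and $\Lambda^*_{i+k}=0$. So $\Lambda$ is admissible.

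First consider the same $\Lambda$ in $n=6q+1$ variables, with $\beta$ generic and $b=n\beta$. Write
$$\phi(y)=S_\Lambda(y,1^k)=\sum_{d=0}^3c_d(1-y)^d.$$
By (2.2) and (2.3), $y\phi$ is a multiple of $E_\eta^\flat$, where $\eta$ is a rearrangement of $\lambda=(4,3^{2q},2^{4q-2},1,0)$ with $\eta_n=4$. Here $(d_0,d_1,d_2,d_3)=(1,2,4q,k)$ and $\bar\eta_n=4+k\beta$.

By (4.3) and (4.4), $\mathcal L((1-y)\phi)$ is a multiple of $G(u)/(u+3+k\beta)$. Using (4.5) and clearing denominators, we get
$$\sum_{d=0}^3c_d\,(b)_{d+1}(u+b+d+1)_{3-d}=bc_0\,g(u),$$
where $g(u)=(u+\beta)(u+1+2\beta)(u+2+4q\beta)$. Evaluating at $u=-b-3$ and $u=-b-2$ gives
$$c_2\,g(-b-3)=(b+3)\,c_3\,\big(g(-b-2)-g(-b-3)\big).\tag{5.1}$$

The $c_d$ are regular at $\beta_0=-2/n$. There $b=-2$, and
$$n^3g(0)=-2(6q-3)(4q+2),\qquad n^3g(-1)=4(6q+3)(1-2q).$$
Both equal $-12(4q^2-1)\ne0$, so $c_2=0$ at $\beta_0$. Also $c_0=c_1=0$ there, by Theorem B. Thus $\phi=\kappa(y-1)^3$.

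The coefficient of $x_1^3$ in $S_\Lambda$ is the Jack polynomial indexed by $(3^{2q},2^{4q-2},1,0)$ [DLM, Appendix B], and $\kappa$ is its value at $1^k$. Every factor in Stanley's evaluation formula for this value has the form $i+j/\beta_0$ with $1\le i\le k$ and $j\in\mathbb Z$. Hence $\kappa\neq0$.

For general $N$, the polynomial $S_\Lambda(x',1^k,y_1,\dots,y_{N-n})$ has degree at most $3$ in each $y_j$. It is divisible by $(1-y_j)^3$, by Theorem B with $a=0$. Setting all $y_j=0$ recovers the $n$-variable polynomial. So it equals $\kappa(x'-1)^3\prod_j(1-y_j)^3$, and homogeneity completes the proof. ∎

**Remark.** Ordinary Jack polynomials also have exceptions with $N>k+1$, although none appeared in the computations of [DLM]. Take $(k,r)=(22,3)$ and $\lambda=(4^2,3^8,2^4,1^8,0^2)$. By Theorem B,
$$P_\lambda(1^{22},x',y)=(1-x')^3(1-y)^3p(x',y),$$
with $p$ of degree at most $1$ in $y$. The coefficients of $y^0$ and $y^4$ are specializations of $23$-variable Jack polynomials, with $(d_j)=(1,9,13,21)$ and $(2,10,14,22)$ respectively. In both cases $g(u)=\prod_j(u+j+\beta_0d_j)$ satisfies $g(0)=g(-1)=-5400/23^4$. The argument for (5.1), applied to (4.5), shows that both coefficients are divisible by $(1-x')^4$. Hence $p(1,y)=0$.

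## 6. Proof of Theorem D

For widely spaced parts, $E_{\tilde\Lambda}(1^N)$ has a zero of order $\lfloor N/n\rfloor$ at $\beta_0$. We will find a Taylor coefficient of the normalized function, of the required degree in the cluster variables, with a pole of at least that order.

Call $\xi\in O^N$ *separated* if all $|\xi_i-\xi_j|$ with $i\ne j$, evaluated at $\beta_0$, exceed a constant depending only on $k,r,N$. This constant is enlarged effectively, finitely many times, below. For separated $\xi$, the lattice $M=\bigoplus_{\zeta\in S_N\xi}O\mathbf E_\zeta$ is stable under $S_N$ and the $z_i$. We call its elements *integral*.

Let $\mathbb H$ be the $K$-algebra generated by $S_N$ and the $z_i$, filtered by degree in $z$. Primes denote objects in the variables $x_1,\dots,x_{N-1}$.

### 6.1. Adding one variable

**Lemma 5.** Let $\sigma=\mathrm{ev}'\circ p(z_1'+\beta,\dots,z'_{N-1}+\beta)$ with $\deg p\le D$, and put $\omega=y/(1-y)$. There are $B_d\in\mathbb H$ with $\deg B_d\le D-d$ and $B_0=p(z_1,\dots,z_{N-1})$ such that, for all $f$,
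$$\sigma f=\sum_{d=0}^D\omega^d(B_df)^\flat .\tag{6.1}$$

*Proof.* Use induction on $D$. By linearity we may take $\sigma=\sigma_1\circ(z_i'+\beta)$, with $\sigma_1$ of order at most $D-1$. We have
$$z_i'+\beta=z_i-\frac{\beta y}{x_i-y}(1-s_{iN}),\qquad\frac y{x_i-y}=\sum_{j\ge0}(-t_i)^j\,\omega(1+\omega)^j .$$
The functional $\sigma_1\circ t_i^j$ has order at most $D-1-j$. Apply the induction hypothesis to it and to $\sigma_1$. The degree bounds follow. Every term except $\sigma_1\circ z_i$ carries a factor $\omega$, which gives the formula for $B_0$. ∎

Put $\iota_N=1$ if $n\mid N$, and $\iota_N=0$ otherwise.

**Lemma 6.** In Lemma 5, let $D$ be bounded in terms of $k,r,N$. Let $\xi$ be separated and $f\in KM$. Let $c_{di}$ be the sum of the coefficients in $B_df$ of those $\mathbf E_\zeta$ with $\zeta_N=\xi_i$. Then some Taylor coefficient of $\sigma f$ at $y=1$, of order bounded in terms of $k,r,N$, has valuation at most $\min_{d,i}v(c_{di})-\iota_N$.

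*Proof.* By adding zero terms to (6.1), we may assume $D\ge N\ell$. By Lemma 4, $\mathbf E_\zeta^\flat$ depends only on $\zeta_N$. Call it $\phi_i$ when $\zeta_N=\xi_i$. Then
$$(1-y)^D\sigma f=\sum_{j=0}^D\sum_ia_{ji}\,y^j\phi_i,$$
where the $a_{ji}$ arise from the $c_{di}$ by a unitriangular integer transformation. By Lemma 4,
$$\frac{\mathcal L((1-y)^{D+1}\sigma f)}{b\,G(u+1)}=\sum_{j,i}a_{ji}R_{ji},\qquad R_{ji}=\frac1{u+j+\xi_i}\prod_{s=1}^j\prod_{l=1}^N\frac{u+s+\xi_l}{u+s+\xi_l+\beta}.\tag{6.2}$$

The $R_{ji}$ remain linearly independent at $\beta_0$. To see this, take a nontrivial relation and the largest $j$ occurring in it. Clearly $j\geq1$. The terms with this $j$ sum to
$$\pi(u)\prod_{1\le s<j,\ l}(u+s+\xi_l)\Big/\prod_{1\le s\le j,\ l}(u+s+\xi_l+\beta_0),$$
where $\pi\ne0$ is a polynomial of degree less than $N$. Consider the $N$ points $-j-\xi_l-\beta_0$. Since $\xi$ is separated and $\beta_0\notin\mathbb Z$, they are neither zeros of the product in the numerator nor poles of the terms with smaller $j$. So $\pi$ vanishes at all of them, a contradiction.

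The $L=N(D+1)$ functions $R_{ji}$ vanish at infinity and have a common denominator of degree $L$. Hence the matrix of their coefficients of $u^{-1},\dots,u^{-L}$ is invertible over $O$. One of these coefficients on the right of (6.2) therefore has valuation $\min v(a_{ji})=\min v(c_{di})$.

On the left of (6.2), that coefficient is $(b)_{D+1}$ times an $O$-linear combination of the Taylor coefficients of $\sigma f$ of order at most $L$. Finally, $v((b)_{D+1})=\iota_N$. ∎

### 6.2. The pole estimate

Let $U$ be an initial or final segment of $[N]$, of size $m$. Now let $\epsilon$ antisymmetrize $U$ and symmetrize $U^c$, and let $\chi$ be the corresponding character of $S_U\times S_{U^c}$. For separated $\xi$, $\epsilon\mathbf E_\xi$ is a unit multiple of
$$\mathbf S=\sum_{w\in S_U\times S_{U^c}}\chi(w)\prod_{i<j\in U^c}\Big(1+\frac\beta{(w\xi)_i-(w\xi)_j}\Big)\mathbf E_{w\xi}.\tag{6.3}$$
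Indeed, (4.1) determines the ratios of the coefficients, and shows that the coefficient for the longest $w$ is a unit.

**Proposition 7.** Let $N>n$, $|T|=n$, $a=|T\cap U|$, and $D_a=\binom a2+(r-a)_+$. Then $\mathbf S$ has a monomial $t^\nu$ whose coefficient has valuation at most $-\lfloor N/n\rfloor$, where $\sum_{i\in T}\nu_i\le D_a$ and $|\nu|$ is bounded in terms of $k,r,N$.

*Proof.* The assertion is unchanged by permutations within the two blocks. It is also unchanged by the substitution $x_i\mapsto1/x_{N+1-i}$. This substitution conjugates $z_i$ to $(N-1)\beta-z_{N+1-i}$. Apart from renumbering, it acts by $t_i\mapsto-t_i/(1+t_i)$, which is triangular and invertible over $\mathbb Z$ on Taylor coefficients. So we may assume $N\notin T$.

**Induction step, $N\ge n+2$.** Let $\sum\gamma_\zeta\mathbf E_{(\zeta,\xi_N)}$ be the part of (6.3) whose last eigenvalue is $\xi_N$. Then $\mathbf S'=\sum\gamma_\zeta\mathbf E'_{\zeta-(\beta,\dots,\beta)}$ is a unit multiple of a vector (6.3) in $N-1$ variables.

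Let $\sigma$ extract the Taylor coefficient of $\mathbf S'$ supplied by induction. In Lemma 6 with $f=\mathbf S$, we have $c_{0N}=\sum\gamma_\zeta p(\zeta)=\sigma\mathbf S'$. The assertion follows, since $\lfloor(N-1)/n\rfloor+\iota_N=\lfloor N/n\rfloor$.

**Base case, $N=n+1$ and $T=[n]$.** Suppose first that $m\ge1$. Put $A=U\cap[n]$, $D=D_a$ and $\mu=\binom{m-1}2$. Since $m\le a+1$, we have $\mu\le D$. Let $\sigma$ extract the coefficient of a monomial, of degree $D$, that occurs in $\Delta_AQ^A_{(r-a)_+}(t_1,\dots,t_n)$ at $\beta_0$.

Let $e_n$ be the symmetrizing projector of $S_n$, and put $X_d=e_nB_d\epsilon$. The vector $e_n\mathbf E_\zeta$ is integral and depends only on $\zeta_N$. By Lemma 6, it therefore suffices to show that some $X_d\mathbf S$ is not integral. We do this in three steps.

*Step 1: the top terms of (6.1).* Choose $i_0\in U\cap\{1,N\}$ and a permutation $w$ with $w(i_0)=N$. Put $Z=e_nw\,\Delta_{U\setminus i_0}(z)\,\epsilon$.

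As a right $S_N$-module, the associated graded of $e_n\mathbb H$ is $K^N\otimes K[z]$. In its $\chi$-isotypic part, the $j$th component is antisymmetric in the variables indexed by $U\setminus j$. For $m\ge2$, this part is therefore zero in degrees below $\mu$, and is one-dimensional in degree $\mu$, spanned by the class of $Z$. For $m=1$, its degree-zero part has basis $Z,e$. Thus
$$X_d=0\quad(d>D-\mu),\qquad X_{D-\mu}=\gamma Z+\gamma'e,\tag{6.4}$$
with $\gamma,\gamma'\in K$, and $\gamma'=0$ if $m\ge2$.

*Step 2: $\gamma$ has a pole.* The proof of (6.1) applies equally to the $\mathbb H$-module
$$V=\bigoplus_{j=1}^Nt_j^{-N\beta}K[[t_i/t_j:i\ne j]]((t_j)).$$
Here $S_N$ permutes the summands, and $\sigma$ and $\flat$ are applied to the $N$th component.

For nonempty $B\subset[N]$, let $\psi_B\in V$ have $j$th component
$$\int_{t_j}^\infty\prod_{i=1}^N(\tau-t_i)^{-\beta-1_B(i)}\,d\tau.$$
This is defined by expanding in the $t_i/\tau$ for $i\neq j$ and continuing the resulting beta integrals analytically in the exponents. With $B'=B\cap[n]$, the $N$th component is
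$$\sum_{d\ge0}\frac{\Gamma(1-\beta-1_B(N))\,\Gamma(N\beta+|B|+d-1)}{\Gamma(n\beta+|B'|+d)}\,Q_d^{B'}(t_1,\dots,t_n)\,t_N^{1-N\beta-|B|-d}.\tag{6.5}$$

Write $\psi_j=\psi_{\{j\}}$. By analytic continuation, we may differentiate under the integral and integrate by parts without boundary terms. This gives $\sum_j\psi_j=0$ and $\sum_i\partial_i\psi_j=0$. For $i\ne j$ we also have $\partial_i\psi_j=\beta\psi_{\{i,j\}}$ and $\psi_i-\psi_j=(t_i-t_j)\psi_{\{i,j\}}$. Hence $Y_i\psi_j=0$ for all $i,j$. So $V_0=\sum_jO[t]\psi_j$ is stable under $S_N$ and the $z_i$.

By partial fractions,
$$\psi:=\Delta_U\psi_U=\sum_{j\in U}\pm\Delta_{U\setminus j}\psi_j\in V_0 .$$
It is homogeneous of degree $\mu-N\beta$ and satisfies $\epsilon\psi=\psi$ and $e\psi=0$.

Since $\beta_0,N\beta_0\notin\mathbb Z$, the Gamma quotient in (6.5) lies in $O$. It is a unit exactly when $|B'|+d\ge r$. This has two consequences:

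* $\sigma\psi$ is a unit times $t_N^{\mu-D-N\beta}$.
* $V_0^\flat\subset\mathfrak p\,O[t_N]\,t_N^{-N\beta}$.

Now compare coefficients of $t_N^{\mu-D-N\beta}$ in $\sigma\psi=\sum_d\omega^d(X_d\psi)^\flat$, where $\omega=-(1+t_N)/t_N$. The terms with $d<D-\mu$ contain only higher powers of $t_N$. By (6.4), we conclude that $\gamma\mathfrak p$ contains a unit. So $v(\gamma)\le-1$.

*Step 3: $X_{D-\mu}\mathbf S$ is not integral.* Let $m\geq2$. The projector $w^{-1}e_nw$ commutes with $z_{i_0}$, because $i_0\in\{1,N\}$. By (6.3),
$$\mathrm{ev}\big(z_{i_0}^{m-1}w^{-1}Z\mathbf S\big)=\mathrm{ev}\big(z_{i_0}^{m-1}\Delta_{U\setminus i_0}(z)\mathbf S\big)=\pm(m-1)!\,(N-m)!\,\Delta_U(\xi).$$
This is a unit, so $\gamma Z\mathbf S$ is not integral.

Let $m=1$. Then $(1-e)X_D\mathbf S=\gamma w(\mathbf S-e\mathbf S)$. All coefficients of $e\mathbf S$ are units by (4.2), while some coefficients of $\mathbf S$ are zero. So $\mathbf S-e\mathbf S\notin\mathfrak pM$, and $X_D\mathbf S$ is not integral.

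This completes the base case for $m\ge1$. For $m=0$, note that the argument for $U=\{1\}$ applies to any $f\in M$ that is symmetric in $x_2,\dots,x_N$ and satisfies $f-ef\notin\mathfrak pM$. The vector $f=z_1\mathbf S$ qualifies, because $f-ef=(z_1-\frac1N\sum\xi_i)\mathbf S$.

So $f$ has a Taylor coefficient with a pole, of degree at most $D_1=r-1$ in $t_1,\dots,t_n$ and of bounded total degree. Since $f=((1+t_1)\partial_1+n\beta)\mathbf S$, the same holds for $\mathbf S$ with degree at most $r=D_0$. ∎

### 6.3. Conclusion

Let $\lambda=\Lambda^*$ have large gaps. Then $\Lambda$ is admissible, and the eigenvalue vector $\xi$ of $E_{\tilde\Lambda}$ is separated. By (2.1), all $E_\eta(1^N)$ with $\eta\in S_N\lambda$ have the same valuation. By (2.3) with $m=0$, this is the valuation of the classical product
$$P_\lambda(1^N)=\prod_{i<j}\frac{(\beta(j-i+1))_{\lambda_i-\lambda_j}}{(\beta(j-i))_{\lambda_i-\lambda_j}}.$$
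For large gaps that valuation is
$$\sum_{d=1}^{N-1}(N-d)(\iota_{d+1}-\iota_d)=\lfloor N/n\rfloor .$$

By (2.3), $S_\Lambda$ is a unit multiple of $E_{\tilde\Lambda}(1^N)\mathbf S$. Proposition 7 thus gives a Taylor coefficient of $S_\Lambda$ with valuation at most $0$ and degree at most $D_a$ in the variables indexed by $T$. Since $S_\Lambda$ is regular at $\beta_0$, this coefficient is nonzero there.

Hence $\operatorname{ord}_TS_\Lambda\le D_a$. Since $\operatorname{ord}_T\Delta_{[m]}=\binom a2$, we get $\operatorname{ord}_T\mathcal P_\Lambda\le(r-a)_+$. Theorem B gives the reverse inequality.

To see that $N\geq k+2$ is needed, take $(k,r,N)=(2,3,3)$ and $\lambda=(2j,j,0)$ with $j\ge2$. Then $(x_1x_2x_3)^{2j}P_\lambda(1/x)=P_\lambda(x)$. By Theorem B, the Taylor series at $(1,1,1)$ has no terms of degree below $3$. Its cubic term therefore equals its own negative. By (3.1) and homogeneity, the order is at least $4$ for every $j$. ∎

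I have not optimized $C$. The proof also leaves open whether, for fixed $k$ and $r$, exceptions with small gaps exist for arbitrarily large $N$.
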